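\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\vs}{\vspace{3mm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}

\title[A Short Proof of Chase's Bound]{A Short Proof of Chase's Bound for Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that, for every fixed deletion probability, $\exp(O(n^{1/5}\log^{4/5}n))$ traces determine an arbitrary $n$-bit string with high probability.
\end{abstract}

\maketitle

\section{Introduction}

Erase the bits of $x\in\{0,1\}^n$ independently, each with probability $q$, and close up the gaps. What remains is called a \textit{trace} of $x$; thus $0110$ is a possible trace of $010110$. Trace reconstruction asks how many independent traces are needed to identify $x$. Formally, given $q,\delta\in(0,1)$, we say that \textit{$T$ traces suffice} if there is a map from $T$-tuples of binary strings to $\{0,1\}^n$ which, for every $x\in\{0,1\}^n$, sends $T$ independent traces of $x$ to $x$ with probability at least $1-\delta$.

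\vs

For fixed $q$ and $\delta$, the bound $\exp(\wt O(n^{1/2}))$ of Holenstein, Mitzenmacher, Panigrahy, and Wieder \cite{hmpw} was lowered to $\exp(O(n^{1/3}))$ by De, O'Donnell, and Servedio \cite{dos} and by Nazarov and Peres \cite{np}, and then to $\exp(O(n^{1/5}\log^5n))$ by Chase \cite{chase}. We give a short proof of Chase's theorem, with a smaller power of the logarithm.

\begin{theorem}\label{main}
Given $q,\delta\in(0,1)$, there is $C>0$ such that $\lceil\exp(Cn^{1/5}\log^{4/5}n)\rceil$ traces suffice for every $n\ge2$.
\end{theorem}

Much stronger bounds are now known. Burudgunte, Valiant, and Wang \cite{bvw} showed that quasipolynomially many traces suffice, and a preprint of OpenAI \cite{oaiupper} gives $\exp(O(\log^3n\,(\log\log n)^6))$. Both proofs are long inductions over scales. In the other direction, the lower bound $\wt\Omega(n^{3/2})$ of \cite{chaselower} is raised to $n^{\Omega(\log\log n)}$ in the preprint \cite{oailower}.

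\vs

Our only tools are Poisson's inequality for $\log|g|$, with $g$ a polynomial, and Hoeffding's inequality. We do not need the auxiliary map and product estimates that occupy most of \cite{chase}, the results it imports from \cite{be,bek,chasesw,robson}, or the induction of \cite{bvw,oaiupper}.

\vs

Several of the ideas are borrowed. Counting the occurrences of a word that ends at the first discrepancy between two strings is Chase's strategy, and Proposition \ref{identity} is a special case of his identity, which extends identities in \cite{np,cdlss}. Moving the second variable away from $0$ in order to reach $q>1/2$ is an idea of Narayanan, presented in \cite{chase}; a related continuation argument is in \cite{cdlss}. Lower bounds on short arcs go back to Borwein and Erd\'elyi \cite{be}. The closest precedent for Proposition \ref{lower} is the base case of the induction in \cite{oaiupper}. There, for words of length $O(\log n)$, Poisson's inequality is applied to Chase's polynomials at a real point near $1$, and we use the same device. Xu \cite{xu} has simplified Chase's companion result on separating words by a different method, which bounds the order of vanishing at $1$.

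\vs

What we add is the observation that one inequality, used twice with words of length about $n^{1/5}$, does all of the analysis, together with a different choice of word (Lemma \ref{word}). That lemma is a one-sided variant of Robson's periodicity lemma \cite{robson}, and it lets us replace sparsity by positivity.

\section{Notation}

Throughout, $p=1-q$, logarithms are natural, $0^0=1$, and the first bit of a string has index $0$. A word $w$ \textit{occurs in $x$ at $k$} if $x_kx_{k+1}\cdots x_{k+|w|-1}=w$. We write $U$ for a trace, $\mu_x$ for its law when the source is $x$, and $\E_x$ for the corresponding expectation. The total variation distance between two such laws is
$$\Delta(x,y)=\max_A|\mu_x(A)-\mu_y(A)|=\frac12\sum_v|\mu_x(v)-\mu_y(v)|.$$
For distinct $x,y\in\{0,1\}^n$ we have $p^n\le\Delta(x,y)\le1$, since $\mu_x(x)=p^n$ and $\mu_y(x)=0$.

\section{Sketch of Argument}

It is enough to bound $\Delta(x,y)$ from below. Take a word $w$ of length $2L+1$ ending at the first discrepancy between $x$ and $y$. Subtract the generating function of its occurrences in $y$ from that of its occurrences in $x$, and divide by the lowest power of $z$ to get a polynomial $f$. We can arrange that $f(0)=1$ and that $f$ has no negative coefficient up to degree $L$. Then $f(1-h)\ge1/2$ for $h=\log(2n)/L$.

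\vs

The arc $\{e^{i\theta}:|\theta|\le h^2\}$ has harmonic measure only about $h^2$ when seen from the origin, but about $h$ when seen from $1-h$. Since $|f|\le n$ on the unit circle, this forces $|f|\ge n^{-O(1/h)}=e^{-O(L)}$ somewhere on the arc. The same principle, applied in a second variable, shows that $|f|$ is at most $e^{O(L+nh^4)}$ times a fixed power of $\Delta(x,y)$ on that arc. The terms $L$ and $nh^4$ balance when $L\approx n^{1/5}\log^{4/5}n$.

\section{Proof of Theorem \ref{main}}

Given a word $w\in\{0,1\}^l$ with $l\ge1$, associate to each binary string $v$ the polynomial
$$G_v(z,u)=\sum_{\substack{k_0<\dots<k_{l-1}\\ v_{k_0}\cdots v_{k_{l-1}}=w}}z^{k_0}u^{k_{l-1}-k_0-(l-1)}.$$
Each embedding of $w$ as a subsequence of $v$ thus receives a factor $z$ for every bit before it and a factor $u$ for every bit it skips. In particular, $G_v(z,0)$ is the sum of $z^k$ over the $k$ at which $w$ occurs in $v$. Summing separately over $k_0$ and over each of the $l-1$ gaps gives
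\begin{equation}\label{trivial}
|G_v(z,u)|\le n\max(1,|z|)^n(1-|u|)^{-l}\qquad\text{for }|v|\le n,\ |u|<1.
\end{equation}

\begin{proposition}\label{identity}
Let $z,u\in\C$, and put $z'=(z-q)/p$ and $u'=(u-q)/p$. Then $\E_x[G_U(z',u')]=p^lG_x(z,u)$ for every string $x$.
\end{proposition}

\begin{proof}
The embeddings of $w$ in $U$ correspond to the embeddings in $x$ whose $l$ bits all survive. A given embedding in $x$ survives with probability $p^l$. Independently, each bit before it multiplies its weight in $G_U(z',u')$ by $z'$ if retained and by $1$ if erased, and this factor has mean $pz'+q=z$. Likewise, each bit it skips supplies an independent factor of mean $u$. Multiply the means and sum over the embeddings.
\end{proof}

We will use the following form of the classical two-constants theorem. Its proof is in Section \ref{poissonsection}.

\begin{theorem}\label{twoconstants}
Let $0\le r<1$, $0<a\le1-r$, $0<\eta\le1$, and $M>0$. If a polynomial $g$ satisfies $|g(e^{it})|\le M$ for all real $t$ and $|g(e^{it})|\le\eta M$ for $|t|\le a$, then
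$$|g(r)|\le\eta^{\frac{a}{13(1-r)}}M.$$
\end{theorem}

We next choose the word.

\begin{lemma}\label{word}
Let $L\ge1$ be an integer, let $x,y\in\{0,1\}^n$ first differ at an index $d\ge2L$, and put $m=d-2L$. After possibly exchanging $x$ and $y$, the word $w=x_m\cdots x_d$ does not occur in $y$ at any of $m,m+1,\dots,m+L$.
\end{lemma}

\begin{proof}
Otherwise there are $0\le s,t\le L$ such that $x_m\cdots x_d$ occurs in $y$ at $m+s$ and $y_m\cdots y_d$ occurs in $x$ at $m+t$. That is, $y_{k+s}=x_k$ and $x_{k+t}=y_k$ for $m\le k\le d$. Since $x_d\ne y_d$, neither $s$ nor $t$ is $0$. Hence $m\le d-s-t<d$, and we reach the contradiction
\[y_d=x_{d-s}=y_{d-s-t}=x_{d-s-t}=y_{d-t}=x_d.\qedhere\]
\end{proof}

\begin{proposition}\label{lower}
Let $x,y,L,w$ be as in Lemma \ref{word}, and suppose $h:=\log(2n)/L<1$. Then there is $\theta\in[-h^2,h^2]$ with
$$|G_x(e^{i\theta},0)-G_y(e^{i\theta},0)|\ge ne^{-13L}.$$
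\end{proposition}

\begin{proof}
An occurrence of $w$ at $k<m$ ends before index $d$, so it is shared by $x$ and $y$. Therefore $G_x(z,0)-G_y(z,0)=z^mf(z)$, where $f$ is a polynomial of degree less than $n$ with coefficients in $\{-1,0,1\}$. By Lemma \ref{word}, $f(0)=1$ and no coefficient of degree at most $L$ is negative. So
$$f(1-h)\ge1-n(1-h)^L\ge1-ne^{-hL}=\tfrac12.$$
Write $\max_{|\theta|\le h^2}|f(e^{i\theta})|=\eta n$, so that $0<\eta\le1$. Theorem \ref{twoconstants}, with $r=1-h$, $a=h^2$, and $M=n$, gives $\frac12\le\eta^{h/13}n$. As $2n=e^{hL}$, this says that $\eta\ge e^{-13L}$.
\end{proof}

\begin{proposition}\label{upper}
For all distinct $x,y\in\{0,1\}^n$, all $w\in\{0,1\}^l$, and all real $\theta$,
$$|G_x(e^{i\theta},0)-G_y(e^{i\theta},0)|\le 2n(2/p)^le^{n\theta^2/p^2}\,\Delta(x,y)^{p/26}.$$
\end{proposition}

\begin{proof}
Put $z=e^{i\theta}$, $M=2n(2/p)^le^{n\theta^2/p^2}$, and $g(\zeta)=G_x(z,q\zeta)-G_y(z,q\zeta)$. By \eqref{trivial}, $|g|\le2np^{-l}\le M$ on the unit circle. Now let $|t|\le p/2$ and $u=qe^{it}$. In the notation of Proposition \ref{identity},
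$$|u'|=\frac{q|e^{it}-1|}{p}\le\frac12\qquad\text{and}\qquad|z'|^2=1+\frac{2q(1-\cos\theta)}{p^2}\le e^{\theta^2/p^2}.$$
That proposition and \eqref{trivial} therefore give
$$|g(e^{it})|\le p^{-l}\sum_v|\mu_x(v)-\mu_y(v)|\,|G_v(z',u')|\le\Delta(x,y)M.$$
Apply Theorem \ref{twoconstants} with $r=0$, $a=p/2$, and $\eta=\Delta(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that, for some $C_1$ depending only on $q$, all $n\ge2$ and all distinct $x,y\in\{0,1\}^n$ satisfy
\begin{equation}\label{tv}
\Delta(x,y)\ge\ep:=\exp(-C_1n^{1/5}\log^{4/5}n).
\end{equation}
Since $\Delta(x,y)\ge p^n$, we may take $n$ large. A trace of the padded string $0^nx$ is a trace of $0^n$ followed by an independent trace of $x$, so $\Delta(0^nx,0^ny)\le\Delta(x,y)$. At the cost of doubling $n$, which affects only $C_1$, we may thus assume that $x$ and $y$ first differ at an index $d\ge n/2$.

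Let $L=\lceil n^{1/5}\log^{4/5}(2n)\rceil$ and $h=\log(2n)/L$. Then $nh^4\le L$ and, as $n$ is large, $d\ge2L$ and $h<1$. Take the word $w$ of length $2L+1$ from Lemma \ref{word} and the angle $\theta$ from Proposition \ref{lower}. Comparing with Proposition \ref{upper}, we get
$$e^{-13L}\le2(2/p)^{2L+1}e^{L/p^2}\Delta(x,y)^{p/26},$$
which proves \eqref{tv}.

It remains to run the standard test. For each pair $x\ne y$, fix a set $A_{x,y}$ of strings with $|\mu_x(A_{x,y})-\mu_y(A_{x,y})|\ge\ep$. Given $T$ traces, call $y\in\{0,1\}^n$ \textit{consistent} if, for each of these fewer than $4^n$ sets $A$, the fraction of the traces lying in $A$ differs from $\mu_y(A)$ by less than $\ep/2$. Two distinct strings cannot both be consistent. Output the consistent string if there is one, and $0^n$ otherwise. By Hoeffding's inequality and a union bound, the true string fails to be consistent with probability at most $2\cdot4^ne^{-T\ep^2/2}$. This is at most $\delta$ once $T\ge2\ep^{-2}\log(2\cdot4^n/\delta)$, and the theorem follows.
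\end{proof}

\section{Proof of Theorem \ref{twoconstants}}\label{poissonsection}

We may assume that $M=1$ and $g\not\equiv0$. Poisson's inequality for the subharmonic function $\log|g|$ (see \cite[Section 2.4]{ransford}) states that
$$\log|g(r)|\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-r^2}{|e^{it}-r|^2}\log|g(e^{it})|\,dt.$$
The integrand is nowhere positive, so we may discard the range $|t|>a$. For $|t|\le a$ we have $|e^{it}-r|\le|t|+(1-r)\le2(1-r)$, so the kernel is at least $\frac1{4(1-r)}$, while $\log|g(e^{it})|\le\log\eta\le0$. Hence
$$\log|g(r)|\le\frac{a\log\eta}{4\pi(1-r)}\le\frac{a\log\eta}{13(1-r)},$$
which is the assertion. \qed

\end{document}
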